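\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The exact range of validity of the It\^o-type formula for fractional Brownian motion in Brownian time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z=X\circ Y$ be the fractional Brownian motion in Brownian time of index $H$. Nourdin and Zeineddine proved a change-of-variable formula for $f(Z_t)$ when $f\in C_b^\infty$ and $H\geq1/6$, using trapezoidal sums along hitting times of $Y$. For every $H\in(0,1)$, we determine all Borel integrands for which these sums are tight, and all those for which they converge in probability. At $H=1/6$ the sums converge in law if and only if $f\in W^{3,2}_{\rm loc}$. For $H<1/6$ they are tight only if $f$ is a polynomial of degree at most two. We also solve the same problem for deterministic dyadic partitions. There the critical index is $H=1/3$, and we obtain a new change-of-variable formula in law at that index.
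\end{abstract}
\textbf{Keywords:} Fractional Brownian motion in Brownian time; change-of-variable formula in law; Besov spaces; maximal inequalities.

\section{Introduction}

When a function $f$ and a path $x$ are both $C^1$, the trapezoidal sums
\begin{equation}\label{trap}
\sum_k\tfrac12\big(f'(x_{t_k})+f'(x_{t_{k+1}})\big)(x_{t_{k+1}}-x_{t_k})
\end{equation}
over partitions of $[0,t]$ converge to $f(x_t)-f(x_0)$. Along a Brownian path much less is required of $f$: F\"ollmer, Protter and Shiryaev \cite{FPS} showed that $f'\in L^2_{\rm loc}$ suffices.

Along a fractional Brownian motion, the answer depends on the Hurst index $H$. For smooth $f$, the symmetric integral obeys the chain rule when $H>\frac16$, and may fail to exist otherwise \cite{CN,GNRV}. At $H=\frac16$ the sums (\ref{trap}) converge in law, and a correction term appears \cite{NRS}; see \cite{BNN} for other quadrature rules. The weakest assumptions on $f$ that we know of are those of Matsuda and Perkowski \cite{MP}, who work in any dimension and with general partitions. In dimension one they require $f'$ to be bounded if $H>\frac12$, and $f'\in C_b^\gamma$ with $\gamma>\frac1{2H}-1$ if $\frac16<H<\frac12$.

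Now let $Z=X\circ Y$, where $X$ is a two-sided fractional Brownian motion and $Y$ is an independent Brownian motion. For $H=\frac12$ this is iterated Brownian motion. Burdzy \cite{Bu} computed its variations along deterministic partitions, and Khoshnevisan and Lewis \cite{KL} built a stochastic calculus for it along partitions made of hitting times of $Y$. With these random partitions, Nourdin and Zeineddine \cite[Theorem 2.1]{NZ} proved the following. For $f\in C_b^\infty$ and fixed $t$, the chain rule holds if $H>\frac16$, and it holds in law with a correction if $H=\frac16$. If $H<\frac16$, it fails for $f(x)=x^3$. Later work treats the planar case \cite{Z2} and weighted power variations \cite{Z1}. In particular, Nualart and Zeineddine \cite{NuZ} obtained functional limit theorems for odd variations with weights having finitely many continuous derivatives.

Two questions remain. For which $f$ exactly does the formula hold? And are the random partitions needed? Deterministic ones are set aside in \cite{NZ} because of the roughness of $Z$. We answer both questions. Put $\alpha=H$ for the hitting-time partitions and $\alpha=H/2$ for the deterministic dyadic ones. Informally, our result (Theorem \ref{main}) reads as follows.
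\begin{enumerate}
\item If $\alpha>\frac16$, the sums converge in probability if and only if $f'$ lies in an explicit class, and the chain rule then holds. This class is a local Besov space of order $\frac1{2\alpha}-1$ for $\alpha<\frac12$, and a local weak Lebesgue space of exponent $\frac1\alpha$ for $\alpha>\frac12$.
\item If $\alpha=\frac16$, the sums converge in law if and only if $f\in W^{3,2}_{\rm loc}$. The correction is that of \cite{NZ} for the random partitions. For the deterministic ones, where $H=\frac13$, it is a multiple of $\int_0^tf'''(Z_s)dW_s$.
\item If $\alpha<\frac16$, the sums are not tight unless $f'$ is affine.
\end{enumerate}

We do not use Malliavin calculus. Sufficiency comes from maximal inequalities. They combine Fourier analysis in the space variable, which is classical for occupation times \cite{GH}, with McLeish's mixingale decomposition \cite{Mc} and the forward--backward martingales of Lyons and Zheng \cite{LZ}. Conditioning on a distant past is also the starting point of \cite{MP}. Necessity comes from resampling some of the partition points. At $H=\frac16$ we take the case of polynomials from \cite{NRS}. At $H=\frac13$ we adapt the method of Kipnis and Varadhan \cite{KV} and De Masi, Ferrari, Goldstein and Wick \cite{DFGW}.

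Section 2 sets up the notation and states the results. Section 3 proves them in eight steps.

\section{Framework and statement of the results}

Throughout, $X$ is a two-sided fractional Brownian motion of index $H\in(0,1)$, $Y$ is an independent standard Brownian motion, and $Z_t=X_{Y_t}$. For $n\geq1$ put
\[
h=h_n=2^{-n/2},\qquad \delta=\delta_n=h_n^H .
\]
We consider two schemes of partitions $(t_{k,n})_{k\geq0}$, each with its own exponent $\alpha$.
\begin{itemize}
\item[(S)] The skeleton of \cite{KL,NZ}: $t_{0,n}=0$ and $t_{k+1,n}=\inf\{s>t_{k,n}:|Y_s-Y_{t_{k,n}}|=h\}$. Here $\alpha=H$.
\item[(D)] The deterministic partition $t_{k,n}=k2^{-n}=kh^2$. Here $\alpha=H/2$.
\end{itemize}
In both cases, almost surely, $t_{\lfloor2^ns\rfloor,n}\to s$ uniformly on compact sets; for (S) this is \cite[Lemma 2.2]{KL}. For a Borel function $g:\R\to\R$, which plays the role of $f'$, set
\[
\tau_g(a,b)=\tfrac12\big(g(a)+g(b)\big)(b-a),\qquad
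V_n(g,t)=\sum_{k=0}^{\lfloor2^nt\rfloor-1}\tau_g(Z_{t_{k,n}},Z_{t_{k+1,n}}).
\]
We measure the regularity of $g$ by a truncated $K$-functional. For $R,\delta>0$, let
\begin{equation}\label{Lambda}
\Lambda_R(g,\delta)=\delta^{-1/\alpha}\inf_{G\in W^{2,2}(-R,R)}\int_{-R}^R\Big[\big(\delta^2(g-G)^2\wedge1\big)+\delta^6(G'')^2\Big]dx .
\end{equation}
We write $g\in\cB_\alpha$ if, for every $R$, $\Lambda_R(g,\delta)=O(1)$ as $\delta\to0$. We write $g\in\cB^0_\alpha$ if the same holds with $o(1)$. Since $\delta^{1/\alpha}\Lambda_R(g,\delta)$ is nondecreasing in $\delta$, these conditions may be tested along $(\delta_n)$. Membership in a function space is always understood up to a null set.

Two constants appear in the critical cases. The first is $\kappa_3\simeq2.322$, given by
\[
\kappa_3^2=\tfrac34\sum_{r\in\Z}\big(|r+1|^{1/3}+|r-1|^{1/3}-2|r|^{1/3}\big)^3 .
\]
For the second, let $H=\frac13$, write $\theta_z\omega=\omega(z+\cdot)-\omega(z)$, and put
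\begin{equation}\label{sigma}
\sigma^2=\inf_\chi E\big[\big(Z_1^3-\chi(\theta_{Y_1}X)+\chi(X)\big)^2\big],
\end{equation}
where $\chi$ ranges over the measurable functionals with $E[\chi(X)^2]<\infty$.

\begin{thm}\label{main}
Let $H\in(0,1)$, let $t>0$, and let $g:\R\to\R$ be any Borel function. The following holds for each of the schemes {\rm(S)} and {\rm(D)}.
\begin{enumerate}
\item The sequence $(V_n(g,t))_n$ is tight if and only if $g\in\cB_\alpha$. Such a $g$ is locally integrable, and we denote by $f$ a primitive of it.
\item The sequence converges in probability if and only if $g\in\cB_\alpha^0$. In that case, for all $T>0$,
\[
\sup_{s\leq T}\big|V_n(g,s)-f(Z_s)+f(0)\big|\longrightarrow0\quad\mbox{in probability.}
\]
This convergence is almost sure if $\sum_n\Lambda_R(g,\delta_n)<\infty$ for every $R$.
\item If $\alpha=\frac16$, the sequence converges in law if and only if $g\in W^{2,2}_{\rm loc}$. In that case
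\[
\big(X,Y,V_n(g,\cdot)\big)\overset{\rm law}{\longrightarrow}\big(X,Y,f(Z)-f(0)+I(g,\cdot)\big)
\]
in $C(\R)\times C(\R_+)\times D(\R_+)$. Here, with $W$ a two-sided Brownian motion independent of $(X,Y)$,
\[
I(g,s)=\begin{cases}
\frac{\kappa_3}{12}\int_0^{Y_s}g''(X_u)\,dW_u&\mbox{for {\rm(S)}, where $H=\frac16$,}\\[4pt]
\frac{\sigma}{12}\int_0^{s}g''(Z_u)\,dW_u&\mbox{for {\rm(D)}, where $H=\frac13$.}
\end{cases}
\]
Moreover $\sigma>0$.
\item If $\alpha<\frac16$, the sequence is tight if and only if $g$ is affine almost everywhere.
\end{enumerate}
\end{thm}

The next proposition describes the two classes in familiar terms. We write $|E|$ for Lebesgue measure and $\Delta^2_\varepsilon g=g(\cdot+\varepsilon)-2g+g(\cdot-\varepsilon)$.

\begin{prop}\label{classes}
\begin{enumerate}
\item[(a)] For $\alpha>\frac12$, $g\in\cB_\alpha$ if and only if, for every $R$,
\[
\big|\{x\in[-R,R]:|g(x)|>L\}\big|=O(L^{-1/\alpha})\quad\mbox{as }L\to\infty .
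\]
The same holds for $\cB^0_\alpha$ with $o$ in place of $O$.
\item[(b)] $L^2_{\rm loc}\subset\cB_{1/2}^0\subset\cB_{1/2}\subset L^p_{\rm loc}$ for every $p<2$.
\item[(c)] For $\alpha<\frac12$, $g\in\cB_\alpha$ if and only if $g\in L^2_{\rm loc}$ and, for every $R$,
\[
\|\Delta^2_\varepsilon g\|_{L^2(-R,R)}=O\big(\varepsilon^{\frac1{2\alpha}-1}\big)\quad\mbox{as }\varepsilon\to0 .
\]
The same holds for $\cB^0_\alpha$ with $o$ in place of $O$.
\item[(d)] $\cB_{1/6}=W^{2,2}_{\rm loc}$. The class $\cB^0_{1/6}$, and the classes $\cB_\alpha$ with $\alpha<\frac16$, consist of the affine functions.
\end{enumerate}
\end{prop}

For example, the chain rule holds for all $f\in W^{1/(2\alpha),2}_{\rm loc}$ when $\frac16<\alpha\leq\frac12$, and for all $f\in W^{1,1/\alpha}_{\rm loc}$ when $\alpha\geq\frac12$. In particular, it holds for iterated Brownian motion along deterministic dyadic partitions whenever $f\in W^{2,2}_{\rm loc}$. For $f(x)=|x|$, it holds if and only if $H>\frac13$ in scheme (S), and if and only if $H>\frac23$ in scheme (D).

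When $\alpha>\frac16$ and $g\in\cB_\alpha\setminus\cB_\alpha^0$, the sums are tight but have no limit in probability. We do not identify their limit laws in this case.

\section{Proof of Theorem \ref{main}}

The letters $c,C$ denote positive constants that do not depend on $n$, and $p_h$ is the $N(0,h^2)$ density.

\subsection{Some Gaussian estimates}

Item (ii) below is Pitt's local nondeterminism \cite{Pi}. Item (iii) allows us to start $X$ from Lebesgue measure.

\begin{lemma}\label{gauss}
There are constants depending only on $H$, and also on $m$ in {\rm(iv)}, such that the following hold.
\begin{enumerate}
\item[(i)] $\Var\big(\sum_{j\neq0}a_jX_{jh}\big)\geq\epsilon^2\delta^2\sum_{j\neq0}a_j^2$ for finitely supported $(a_j)$, where $\epsilon>0$.
\item[(ii)] $\Var(X_u\,|\,X_{u_1},\dots,X_{u_m})\geq c\min(|u|,|u-u_1|,\dots,|u-u_m|)^{2H}$.
\item[(iii)] If $|u_1|,\dots,|u_m|\geq a>0$ and $\Psi\geq0$ is Borel, then
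\[
E\Psi(X_{u_1},\dots,X_{u_m})\leq Ca^{-H}\int_\R E\Psi(x+X_{u_1},\dots,x+X_{u_m})\,dx .
\]
\item[(iv)] Let $(v_1,\dots,v_m)$ be a Gaussian vector independent of $X$, and suppose that $s_i^2=\Var(v_i\,|\,v_1,\dots,v_{i-1})>0$. Then $(X_{v_1},\dots,X_{v_m})$ has a density bounded by $C\prod_is_i^{-H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall the spectral formula
\[
\Var\Big(\sum a_iX_{u_i}\Big)=c_H\int_\R\Big|\sum a_i(e^{{\rm i}u_i\xi}-1)\Big|^2|\xi|^{-1-2H}d\xi .
\]
For (i), scale to $h=1$, restrict the integral to $[-\pi,\pi]$ and use Parseval's identity.

Fix a smooth $\varphi_0$ supported in $(-1,1)$ with $\varphi_0(0)=1$, and let $\varphi=\varphi_0((\cdot-u)/r)$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
\Big|\sum a_i\big(\varphi(0)-\varphi(u_i)\big)\Big|\leq Cr^{-H}\Big\|\sum a_iX_{u_i}\Big\|_2 .
\]
Hence the Gaussian space of $X$ contains a variable $N$ with $\|N\|_2\leq Cr^{-H}$ and $E[NX_v]=\varphi(0)-\varphi(v)$ for all $v$.

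For (ii), let $r$ be the minimum in the statement. Then $E[N(X_u-\sum a_iX_{u_i})]=-1$ for all $(a_i)$, and Cauchy--Schwarz concludes.

For (iii), take $u=0$, $r=a$ and $N^*=N/E[N^2]$. Then $N^*$ is independent of $(X_{u_i}-N^*)_i$, and its density is at most $Ca^{-H}$. Integrate it out, and use the translation invariance of $dx$.

For (iv), condition on $v$. By (ii), the conditional density is at most
\[
C\prod_i\Big(|v_i|^{-H}+\sum_{l<i}|v_i-v_l|^{-H}\Big).
\]
Since $H<1$, the $i$th factor has expectation at most $Cs_i^{-H}$ given $v_1,\dots,v_{i-1}$.
\end{proof}

\subsection{Notation and first reductions}

For $g\in L^1_{\rm loc}$, let $\Phi_g(a,b)=\tau_g(a,b)-\int_a^bg$. Then
\begin{equation}\label{rem}
V_n(g,t)=f(Z_{t_{\lfloor2^nt\rfloor,n}})-f(0)+\cR_n(g,t),\qquad
\cR_n(g,t)=\sum_{k<\lfloor2^nt\rfloor}\Phi_g(Z_{t_{k,n}},Z_{t_{k+1,n}}).
\end{equation}
The first term converges to $f(Z_t)$, locally uniformly and almost surely.

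In scheme (S), the two directions of crossing an edge cancel for any antisymmetric $F$, as in \cite[Lemmas 2.4 and 2.5]{KL}. So, if $Y_{t_{\lfloor2^nt\rfloor,n}}=\pm Jh$ with $J\geq0$, then
\begin{equation}\label{collapse}
\sum_{k<\lfloor2^nt\rfloor}F(Z_{t_{k,n}},Z_{t_{k+1,n}})=\sum_{j=0}^{J-1}F(X_{\pm jh},X_{\pm(j+1)h}).
\end{equation}

Fix $T,A,R\geq1$. Put $K=[-R,R]$ and
\[
\Omega_0=\Big\{\sup_{s\leq T+1}|Y_s|\leq A,\ \sup_{|u|\leq A}|X_u|\leq R\Big\}.
\]
Choosing $A$ and then $R$ large makes $P(\Omega_0)$ as close to $1$ as we wish. Define
\begin{align*}
{\rm(S)}\qquad M_n(g)&=\max_\pm\max_{k\leq A/h}\Big|\sum_{j=1}^{k-1}\Phi_g(X_{\pm jh},X_{\pm(j+1)h})\Big|,\\
{\rm(D)}\qquad M_n(g)&=\1_{\{\sup_{s\leq T}|Y_s|\leq A\}}\max_{k\leq2^nT}\Big|\sum_{j=1}^{k-1}\Phi_g(Z_{jh^2},Z_{(j+1)h^2})\Big|.
\end{align*}
We call the values $X_{\pm jh}$, respectively $Z_{jh^2}$, that occur here the \emph{sample points}. Their densities are at most $C(jh)^{-H}$, respectively $C(jh^2)^{-H/2}$. Summing over $j$, we get for every Borel set $E$
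\begin{equation}\label{hit}
P(\mbox{some sample point lies in }E)\leq C\delta_n^{-1/\alpha}|E| .
\end{equation}

The omitted term $j=0$ equals $\Phi_g(0,\zeta_n)$, where $\zeta_n=X_{\pm h}$ or $Z_{h^2}$. It tends to $0$ almost surely. Indeed, $\zeta_n\to0$, and $\sum_n|x|\,p_{r\delta_n}(x)\leq C$ uniformly in $x$ and $r>0$. In both schemes this gives
\[
\sum_nE\big[|\zeta_ng(\zeta_n)|\1_{\{|\zeta_n|\leq1\}}\big]\leq C\int_{-1}^1|g|<\infty .
\]
Therefore, almost surely on $\Omega_0$,
\begin{equation}\label{red}
\sup_{s\leq T}|\cR_n(g,s)|\leq M_n(g)+o(1).
\end{equation}

Steps 1 and 2 prove the following estimate.

\begin{prop}\label{max}
Let $q\in\{0,1\}$, or let $q=2$ and $\alpha<\frac12$. If $g^{(q)}\in L^2(\R)$, with $g$ continuous when $q\geq1$, then
\[
E[M_n(g)^2]\leq C\,\delta_n^{2q+2-1/\alpha}\,\|g^{(q)}\|_2^2,
\]
where $C$ depends only on $H$, $A$ and $T$.
\end{prop}

Integration by parts gives, when $q=1$ and $q=2$ respectively,
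\[
\Phi_g(a,b)=\int_a^b\Big(y-\frac{a+b}2\Big)g'(y)\,dy,\qquad \Phi_g(a,b)=\frac12\int_a^b(y-a)(b-y)g''(y)\,dy .
\]
Thus, for each $q\in\{0,1,2\}$, the map $x\mapsto\Phi_g(x+a,x+b)$ is the convolution of $g^{(q)}$ with a finite measure, and
\begin{equation}\label{young}
\|\Phi_g(\cdot+a,\cdot+b)\|_2\leq2|b-a|^{q+1}\|g^{(q)}\|_2 .
\end{equation}
Testing on exponentials shows that the Fourier transform of this map is
\begin{equation}\label{fourier}
\widehat{g^{(q)}}(\xi)\;{\rm i}^{-q}\xi^{-q-1}\,e^{{\rm i}\xi(a+b)/2}\,\psi\big(\xi(b-a)\big),\qquad\psi(u)=u\cos\tfrac u2-2\sin\tfrac u2 .
\end{equation}
The function $\psi$ is odd, with $|\psi'(u)|\leq u^2/4$ and $|\psi(u)|\leq|u|^3/12$.

\subsection{\underline{Step 1}: The maximal inequality in scheme (S)}

We first work with mesh $1$. Use the Mandelbrot--Van Ness representation
\[
X_u=c\int_\R\big[(u-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big]dB_s,
\]
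and let $(\cF_u)$ be the filtration of the increments of $B$. Put
\[
\Phi_j(x)=\Phi_g(x+X_j,x+X_{j+1}),\qquad\tn{U}^2=\int_\R E[U(x)^2]\,dx .
\]
By (\ref{young}), $\tn{\Phi_j}\leq C\|g^{(q)}\|_2$. We claim that, for $1\leq l\leq j$,
\begin{equation}\label{mix}
\tn{E[\Phi_j|\cF_{j-l}]}\leq C\,l^{-\beta}\|g^{(q)}\|_2,\qquad\beta=1+H-qH .
\end{equation}
The assumption on $q$ says exactly that $\beta>\frac12$.

It suffices to treat large $l$. Let $m=\frac12(X_j+X_{j+1})$ and $d=X_{j+1}-X_j$. Write $m=\bar m+m'$ and $d=\bar d+d'$, where a bar denotes conditional expectation given $\cF_{j-l}$. For $u\geq j-l$, we have
\[
X_u-\bar X_u=c\int_{j-l}^u(u-s)^{H-1/2}dB_s,
\]
which has variance $c'(u-j+l)^{2H}$. Hence
\[
\Var m'\geq cl^{2H},\quad c\leq\Var d'\leq1,\quad|E[m'd']|=\tfrac{c'}2\big((l+1)^{2H}-l^{2H}\big)\leq Cl^{2H-1}.
\]
Also,
\[
E[\bar d^{\,2}]=c^2\int_l^\infty\big((s+1)^{H-1/2}-s^{H-1/2}\big)^2ds\leq Cl^{2H-2}.
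\]
Write $m'=\rho d'+m''$ with $m''$ independent of $d'$. Then $|\rho|\leq Cl^{2H-1}$, and $\Var m''\geq cl^{2H}$ for large $l$. We have
\[
\big|E[e^{{\rm i}\xi m}\psi(\xi d)|\cF_{j-l}]\big|=e^{-\xi^2\Var(m'')/2}\,\big|E[e^{{\rm i}\xi\rho d'}\psi(\xi\bar d+\xi d')|\cF_{j-l}]\big| .
\]
Since $\psi$ is odd, $E\psi(\xi d')=0$, so we may subtract $\psi(\xi d')$ inside the last expectation. The bounds on $\psi$ and $\psi'$ then show that the $L^2(\Omega)$ norm of the left side is at most
\[
Ce^{-c\xi^2l^{2H}}\big(\xi^4l^{2H-1}+|\xi|^3l^{H-1}\big)\leq C|\xi|^{q+1}l^{-\beta}.
\]
Here we used that $(|\xi|l^H)^ke^{-c\xi^2l^{2H}}$ is bounded for $k=2-q$ and $k=3-q$. Now (\ref{mix}) follows from (\ref{fourier}) and Plancherel's theorem.

Let $L$ be a power of $2$. For $L\leq j<2L$, write
\[
\Phi_j=\sum_{l=0}^LP_{j,l}+E[\Phi_j|\cF_{j-L}],\qquad P_{j,l}=E[\Phi_j|\cF_{j+1-l}]-E[\Phi_j|\cF_{j-l}].
\]
For fixed $l$ and almost every $x$, the $P_{j,l}(x)$ are martingale differences in $j$. Doob's inequality, integrated in $x$, gives
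\[
\tn{\max_{k<2L}|\textstyle\sum_{j=L}^kP_{j,l}|}\leq2\big(\sum_j\tn{P_{j,l}}^2\big)^{1/2}.
\]
By orthogonality and (\ref{mix}),
\[
\sum_{2^r<l\leq2^{r+1}}\tn{P_{j,l}}^2\leq C2^{-2r\beta}\|g^{(q)}\|^2_2 .
\]
Applying Cauchy--Schwarz within each dyadic range of $l$, we obtain
\[
\tn{\max_{k<2L}|\textstyle\sum_{j=L}^k\Phi_j|}\leq C\big(\sqrt L+\sqrt L\sum_{r\geq0}2^{r(1/2-\beta)}+L^{1-\beta}\big)\|g^{(q)}\|_2\leq C\sqrt L\,\|g^{(q)}\|_2 .
\]
By Lemma \ref{gauss}(iii) with $a=L$, the same maximum taken at $x=0$ has $L^2(\Omega)$ norm at most $CL^{(1-H)/2}\|g^{(q)}\|_2$. Summing over dyadic $L\leq A/h$ gives
\[
E\max_{k\leq A/h}\Big|\sum_{j=1}^{k-1}\Phi_g(X_j,X_{j+1})\Big|^2\leq Ch^{H-1}\|g^{(q)}\|_2^2 .
\]
Finally, by self-similarity, passing to mesh $h$ amounts to replacing $g$ by $\delta g(\delta\,\cdot)$. This multiplies $\|g^{(q)}\|^2_2$ by $\delta^{2q+1}$, and $h^{H-1}\delta^{2q+1}=\delta^{2q+2-1/H}$. The negative half-line is handled by symmetry. This proves Proposition \ref{max} for (S).

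\subsection{\underline{Step 2}: The maximal inequality in scheme (D)}

Put $y_j=Y_{jh^2}$. For a Borel function $F$ on $\R^2$, let
\[
\|F\|_n^2=h^{-2}\iint_{[-A,A]^2}F(y,y')^2\,p_h(y'-y)\,dy\,dy' .
\]

\begin{lemma}\label{LZ}
If $F$ is deterministic and antisymmetric, then
\[
E\Big[\max_{k\leq2^nT}\Big|\sum_{j=1}^{k-1}F(y_j,y_{j+1})\Big|^2;\ \sup_{s\leq T}|Y_s|\leq A\Big]\leq C\|F\|_n^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $F$ vanishes outside $[-A,A]^2$ and that $\|F\|_n<\infty$. First start the walk $(y_j)_{j\leq L}$ from Lebesgue measure, which makes it stationary and reversible. Put
\[
\varphi(y)=\int F(y,y')p_h(y'-y)dy',
\]
and
\[
d_j=F(y_j,y_{j+1})-\varphi(y_j),\qquad\hat d_j=F(y_{j+1},y_j)-\varphi(y_{j+1}).
\]
By antisymmetry,
\[
2\sum_{j<k}F(y_j,y_{j+1})=\sum_{j<k}d_j-\sum_{j<k}\hat d_j+\varphi(y_0)-\varphi(y_k).
\]
The $d_j$ are martingale differences, and $(\hat d_{L-1},\dots,\hat d_0)$ is distributed as $(d_0,\dots,d_{L-1})$. Each of $d_j^2$ and $\varphi(y_j)^2$ has integral at most $h^2\|F\|^2_n$. Use Doob's inequality and the bound $\max_k\varphi(y_k)^2\leq\sum_k\varphi(y_k)^2$. They show that the squared maximum over $k\leq L$ of the left side has integral at most $CLh^2\|F\|^2_n$.

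For the walk started at $0$, the density of $y_L$ is at most $(Lh^2)^{-1/2}$. By the Markov property, the block $L\leq j<2L$ therefore contributes at most $C(Lh^2)^{1/4}\|F\|_n$ in $L^2(\Omega)$. Sum over dyadic $L\leq2^nT$.
\end{proof}

Apply the lemma, conditionally on $X$, to $F(y,y')=\Phi_g(X_y,X_{y'})$. By Lemma \ref{gauss}(iii) and (\ref{young}),
\[
E[F(y,y')^2]\leq C\big(|y|^{-H}+|y'|^{-H}\big)|y-y'|^{(2q+2)H}\|g^{(q)}\|_2^2 .
\]
Hence $E\|F\|_n^2\leq Ch^{-2}\delta^{2q+2}\|g^{(q)}\|_2^2$. Since $h^{-2}=\delta^{-1/\alpha}$, Proposition \ref{max} is proved.

\subsection{\underline{Step 3}: Approximating the functions of $\cB_\alpha$}

We use the following fact about an affine function $\ell$ on an interval $J$:
\begin{equation}\label{remez}
\eta:=\frac1{|J|}\int_J(\ell^2\wedge1)<\frac14\quad\Longrightarrow\quad\sup_J\ell^2\leq16\eta\ \mbox{ and }\ |J|^2(\ell')^2\leq64\eta .
\end{equation}
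It holds because $|\ell|\geq\frac12\sup_J|\ell|$ on at least a quarter of $J$.

Let $g\in\cB_\alpha$ and put $\lambda_n=\Lambda_R(g,\delta_n)+2^{-n}$, a bounded sequence. Choose $G_n$ for which the integral in (\ref{Lambda}), with $\delta=\delta_n$, is at most $\delta_n^{1/\alpha}\lambda_n$. In this step $\|\cdot\|$ is the norm of $L^2(K)$. We claim that
\begin{equation}\label{diff}
\|(G_{n+1}-G_n)^{(i)}\|\leq C\delta_n^{\frac1{2\alpha}-1-i}(\lambda_n+\lambda_{n+1})^{1/2},\qquad i=0,1 .
\end{equation}
It suffices to treat large $n$. Let $u=G_{n+1}-G_n$, and split $K$ into intervals $J$ of length between $\delta$ and $2\delta$. Put
\[
\eta_J=\delta^{-1}\int_J\big[(\delta^2u^2\wedge1)+\delta^6(u'')^2\big].
\]
Then $\sum_J\eta_J\leq C\delta^{1/\alpha-1}(\lambda_n+\lambda_{n+1})$, which tends to $0$ because $\alpha<1$. Let $\ell$ be the tangent to $u$ at an endpoint of $J$. By Cauchy--Schwarz,
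\[
\delta^2(u-\ell)^2+\delta^4(u'-\ell')^2\leq C\eta_J\quad\mbox{on }J .
\]
So (\ref{remez}) applies to $\delta\ell$, and it yields $\delta^2u^2+\delta^4(u')^2\leq C\eta_J$ on $J$. Integrating and summing over $J$ proves (\ref{diff}).

Let $E_n=\{x\in K:|g-G_n|>1/\delta_n\}$ and $r_n=(g-G_n)\1_{K\setminus E_n}$. Then
\begin{equation}\label{bad}
|E_n|\leq\delta_n^{1/\alpha}\lambda_n,\qquad\delta_n^{2-1/\alpha}\|r_n\|^2\leq\lambda_n,
\end{equation}
and
\begin{equation}\label{tail}
\big|\{x\in K:|g|>2/\delta_n\}\big|\leq|E_n|+\delta_n^2\|G_n\|^2 .
\end{equation}
By (\ref{diff}), $\|G_n\|\leq Cn\max(1,\delta_n^{1/(2\alpha)-1})$. So (\ref{tail}) shows that $g\in L^p(K)$ for every $p<\min(2,1/\alpha)$. In particular $g\in L^1_{\rm loc}$, and
\begin{equation}\label{L1}
\int_{E_n}|g-G_n|\leq\int_{E_n}|g|+|E_n|^{1/2}\|G_n\|\longrightarrow0 .
\end{equation}

Take $q=2$ if $\alpha<\frac12$, and $q=1$ otherwise. Put $\mu_n=\delta_n^{2q+2-1/\alpha}\|G_n^{(q)}\|^2$. If $q=2$, then $\mu_n\leq\lambda_n$. If $q=1$, then (\ref{diff}) gives, with $\gamma=2-\frac1{2\alpha}>0$,
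\begin{equation}\label{conv}
\mu_n^{1/2}\leq C\delta_n^\gamma+C\sum_{m\leq n}(\delta_n/\delta_m)^\gamma\lambda_m^{1/2}.
\end{equation}
In both cases $(\mu_n)$ is bounded. It tends to $0$ if $(\lambda_n)$ does, and it is summable if $(\lambda_n)$ is.

\subsection{\underline{Step 4}: Sufficiency in items 1 and 2}

Keep the notation of Step 3. Extend $G_n$ to $\R$ so that $G_n^{(q)}=0$ outside $K$. Fix $i\geq0$ and put $m=n+i$. The function $g_m=G_m+r_m$ coincides with $g$ on $K\setminus E_m$.

Suppose that $\Omega_0$ occurs and that no sample point lies in $E_m$. Then $\Phi_g(a,b)-\Phi_{g_m}(a,b)=\int_a^b(g_m-g)$ at consecutive sample points $a,b$. These integrals telescope, so
\[
M_n(g)\leq M_n(g_m)+\int_{E_m}|g-G_m| .
\]
The last term tends to $0$ by (\ref{L1}). By (\ref{hit}) and (\ref{bad}),
\[
P(\mbox{some sample point lies in }E_m)\leq C2^{-i/2}\lambda_m,
\]
with $C$ independent of $i$. Proposition \ref{max}, applied to $G_m$ with exponent $q$ and to $r_m$ with exponent $0$, gives
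\[
E[M_n(g_m)^2]\leq C_i(\mu_m+\lambda_m).
\]

Now use (\ref{rem}) and (\ref{red}). Taking $i$ large proves tightness. If $g\in\cB^0_\alpha$, taking $i=0$ proves the uniform convergence in probability. If $\sum\lambda_n<\infty$, the same bounds and the Borel--Cantelli lemma give almost sure convergence.

\subsection{\underline{Step 5}: Necessity in items 1 and 2}

Let $g$ be any Borel function, let $n$ be large, and put $N=\delta_n^{-1/\alpha}$. Moving the middle point of two consecutive trapezoids from $z$ to $y$ changes their sum by
\begin{align*}
Q(a,b,y,z)&:=\tau_g(a,y)+\tau_g(y,b)-\tau_g(a,z)-\tau_g(z,b)\\
&=\tfrac12\big[(g(y)-g(z))(b-a)-(y-z)(g(b)-g(a))\big].
\end{align*}

\emph{Resampling.} Below, the $\zeta_j$ and $\tilde\zeta_j$ are independent standard normal variables.

In scheme (S), Lemma \ref{gauss}(i) allows us to realize $X_{jh}=X'_j+\epsilon\delta\zeta_j$ for $j\neq0$. Here $X'$ is Gaussian, and $X'$, $\zeta$, $\tilde\zeta$, $Y$ are independent. Let $\cJ$ be the set of $j\equiv1\pmod4$ with $(j\pm1)h\in[1,2]$, and put
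\[
w_j=\big(X_{(j-1)h},\ X_{(j+1)h},\ X_{jh},\ X'_j+\epsilon\delta\tilde\zeta_j\big).
\]

In scheme (D), for odd $j$ we have $y_j=\frac12(y_{j-1}+y_{j+1})+h\zeta_j/\sqrt2$, with $\zeta$ independent of the values at even indices. Define $\tilde y_j$ in the same way from $\tilde\zeta_j$. Let $\cJ$ be the set of $j\equiv1\pmod4$ with $(j\pm1)h^2\in[t/2,t]$, and put
\[
w_j=\big(X_{y_{j-1}},\ X_{y_{j+1}},\ X_{y_j},\ X_{\tilde y_j}\big).
\]

In both schemes $cN\leq\#\cJ\leq CN$. Write $V_n=V_n(g,t)$, and let $\tilde V_n$ be the same sum with $\zeta_j$ replaced by $\tilde\zeta_j$ for all $j\in\cJ$. This replacement does not affect $V_{n-2}$. So $(\tilde V_n,V_{n-2})$ and $(V_n,V_{n-2})$ have the same law. Consequently $V_n-\tilde V_n$ is tight if $V_n$ is tight, and it tends to $0$ in probability if $V_n$ converges in probability.

In scheme (D), $V_n-\tilde V_n=\sum_{j\in\cJ}Q(w_j)$. In scheme (S), by (\ref{collapse}), the same identity holds on the event $\{Y_{t_{\lfloor2^nt\rfloor,n}}\geq2\}$. This event is independent of the $w_j$, and its probability is bounded below. Hence $\sum_jQ(w_j)$ is tight, respectively tends to $0$ in probability.

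Exchanging $\zeta_j$ and $\tilde\zeta_j$ changes the sign of $Q(w_j)$ and leaves the other terms unchanged. The Paley--Zygmund inequality for Rademacher sums therefore gives, for $x>0$,
\[
P\Big(\big|\sum_jQ(w_j)\big|\geq x/2\Big)\geq\frac3{16}\,P\Big(\sum_jQ(w_j)^2\geq x^2\Big).
\]
So $\sum_jQ(w_j)^2$ is also tight, respectively tends to $0$ in probability.

\emph{Density bounds.} Let
\[
\mathcal D=\{(a,b,y,z):|a|\leq R+2\mbox{ and }|b-a|,|y-a|,|z-a|\leq2\delta\}.
\]
We claim that, for $j\neq k$ in $\cJ$:
\begin{itemize}
\item the density of $w_j$ is at most $C\delta^{-3}$ everywhere, and at least $c\delta^{-3}$ on $\mathcal D$;
\item the density of $(w_j,w_k)$ is at most $C\delta^{-6}(|j-k|/N)^{-\alpha}$.
\end{itemize}

In scheme (S), each coordinate contains its own independent summand of variance $\epsilon^2\delta^2$. Its conditional variance given the other coordinates is thus at least $\epsilon^2\delta^2$. Moreover $\Var X_{(j-1)h}\geq1$, and Lemma \ref{gauss}(ii) gives $\Var(X_{(k-1)h}|X_{(j-1)h})\geq c(|j-k|h)^{2H}$. This proves the upper bounds. For the lower bound, write $w_j=(a,b,y,z)$. The centered Gaussian vector
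\[
\big(a,\ (b-a)/\delta,\ (y-a)/\delta,\ (z-a)/\delta\big)
\]
has bounded variances, and the determinant of its covariance is bounded below. Its density is therefore bounded below on compact sets.

In scheme (D), the successive conditional variances of $(y_{j-1},y_{j+1},y_j,\tilde y_j)$ are at least $t/2$, $2h^2$, $h^2/2$, $h^2/2$. For $k>j$, those of the next four points are at least $(k-j)h^2/2$, $2h^2$, $h^2/2$, $h^2/2$. The upper bounds follow from Lemma \ref{gauss}(iv). For the lower bound, restrict to the event
\[
y_{j-1}\in[1,2],\qquad h^{-1}(y_j-y_{j-1},\ \tilde y_j-y_{j-1},\ y_{j+1}-y_{j-1})\in[1,2]\times[3,4]\times[5,6],
\]
whose probability is bounded below. Conditionally on these four points, the argument used for (S) applies, by Lemma \ref{gauss}(ii).

\emph{Second moment.} Put
\[
\nu=\delta^{-3}\int_{\mathcal D}(Q^2\wedge1),\qquad\Sigma=\sum_{j\in\cJ}\big(Q(w_j)^2\wedge1\big)\1_{\mathcal D}(w_j).
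\]
Since $\alpha<1$, the density bounds give $E\Sigma\geq cN\nu$ and $E\Sigma^2\leq C(N\nu+N^2\nu^2)$. By the Paley--Zygmund inequality,
\[
P(\Sigma\geq cN\nu)\geq\frac{cN\nu}{1+N\nu}.
\]
As $\Sigma\leq\sum_jQ(w_j)^2$, we conclude that $N\nu$ is bounded, respectively tends to $0$.

\emph{Construction of $G$.} For $|k|\delta\leq R+1$, let $I_k=[(k-1)\delta,(k+1)\delta]$. The cubes $I_k^4$ lie in $\mathcal D$ and have bounded overlap. The triples $(a,b,z)\in I_k^3$ with $|b-a|\geq\delta$ form a set of measure $2\delta^3$. By Fubini's theorem, one of them satisfies
\[
\int_{I_k}\big(Q(a,b,y,z)^2\wedge1\big)dy\leq\delta^{-3}\int_{I_k^4}(Q^2\wedge1).
\]
For this triple, $Q=\frac12(b-a)(g(y)-\ell_k(y))$ with $\ell_k$ affine. Therefore
\[
e_k:=\delta^{-1}\int_{I_k}\big(\delta^2(g-\ell_k)^2\wedge1\big)\qquad\mbox{satisfies}\qquad\sum_ke_k\leq C\nu/\delta .
\]
Note that $\nu/\delta=N\nu\,\delta^{1/\alpha-1}\to0$. On $J_k=I_k\cap I_{k+1}$, we may thus apply (\ref{remez}) to $\delta(\ell_{k+1}-\ell_k)$, with $\eta\leq2(e_k+e_{k+1})$.

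Fix a smooth $\varphi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Define
\[
G(y)=\ell_k(y)+\varphi(y/\delta-k)\big(\ell_{k+1}(y)-\ell_k(y)\big),\qquad y\in J_k .
\]
Then $G$ is smooth on $K$, and $\delta^2(G-\ell_k)^2+\delta^6(G'')^2\leq C(e_k+e_{k+1})$ on $J_k$. It follows that
\[
\Lambda_R(g,\delta_n)\leq CN\delta\sum_ke_k\leq CN\nu .
\]
So $g\in\cB_\alpha$, respectively $g\in\cB_\alpha^0$. Items 1 and 2 are proved.

\subsection{\underline{Step 6}: Proof of Proposition \ref{classes} and of item 4}

We use the notation of Step 3.

(a) For $g\in\cB_\alpha$, the sequence $\delta_n^{1-1/(2\alpha)}\|G_n\|$ obeys the bound (\ref{conv}) with $\gamma=1-\frac1{2\alpha}>0$. Hence (\ref{bad}) and (\ref{tail}) give the tail condition, in both its $O$ and $o$ forms. Conversely, taking $G=0$ gives
\[
\Lambda_R(g,\delta)\leq2\delta^{2-1/\alpha}\int_0^{1/\delta}L\,\big|\{x\in K:|g|>L\}\big|\,dL,
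\]
and we conclude because $1/\alpha<2$.

(b) If $g\in L^2(K)$, then $\limsup_{\delta\to0}\Lambda_R(g,\delta)\leq\|g-G\|^2$ for every smooth $G$. This gives the first inclusion. The last one was proved in Step 3.

(c) Let $g\in\cB_\alpha$ with $\alpha<\frac12$. By (\ref{bad}), $G_n\to g$ in measure on $K$. So (\ref{diff}) gives
\[
\|g-G_n\|\leq C\delta_n^{\frac1{2\alpha}-1}\sup_{m\geq n}\lambda_m^{1/2}.
\]
For $\delta_{n+1}<\varepsilon\leq\delta_n$, the stated condition now follows from
\[
\|\Delta_\varepsilon^2g\|_{L^2(1-R,R-1)}\leq4\|g-G_n\|+\varepsilon^2\|G_n''\| .
\]
Conversely, let $G$ be the convolution of $g$ with $\delta^{-1}(1-|x|/\delta)_+$. Then
\[
G''=\delta^{-2}\Delta^2_\delta g,\qquad G-g=\delta^{-1}\int_0^\delta(1-\varepsilon/\delta)\Delta_\varepsilon^2g\,d\varepsilon,
\]
so that $\Lambda_R(g,\delta)\leq2\delta^{2-1/\alpha}\sup_{\varepsilon\leq\delta}\|\Delta^2_\varepsilon g\|^2$.

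(d) Let $g\in\cB_\alpha$ with $\alpha\leq\frac16$. Then $G_n\to g$ in $L^2(K)$, and $\|G_n''\|^2\leq\delta_n^{1/\alpha-6}\lambda_n$. By weak compactness, $g\in W^{2,2}(K)$. Moreover $g''=0$ if $\alpha<\frac16$ or if $\lambda_n\to0$. For the converse inclusions, take $G=g$.

Item 4, and the necessity in item 3, now follow from item 1.

\subsection{\underline{Step 7}: The critical case, and scheme (S) at $H=\frac16$}

Let $\alpha=\frac16$ and $g\in W^{2,2}_{\rm loc}$. By (\ref{rem}), it remains to show that
\begin{equation}\label{goal}
\big(X,Y,\cR_n(g,\cdot)\big)\overset{\rm law}{\longrightarrow}\big(X,Y,I(g,\cdot)\big).
\end{equation}
By (\ref{hit}) and (\ref{red}), we may take the continuous version of $g$.

\emph{Reduction to polynomials.} Let $\pi$ be a polynomial. Apply Proposition \ref{max} with $q=2$ to $(g-\pi)|_K$, extended affinely outside $K$. With (\ref{red}), this gives
\[
\limsup_nP\Big(\sup_{s\leq T}|\cR_n(g-\pi,s)|>\eta\Big)\leq P(\Omega_0^c)+C\eta^{-2}\|g''-\pi''\|^2_{L^2(K)} .
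\]
The densities of $X_u$ and $Z_s$ are at most $C|u|^{-H}$ and $Cs^{-H/2}$. So $I(g,\cdot)$ is well defined, and by Doob's inequality $I(g-\pi,\cdot)$ satisfies the same bound. Choose polynomials $\pi_k$ with $\|g''-\pi_k''\|_{L^2(-k,k)}\to0$. The usual approximation theorem for convergence in law then reduces (\ref{goal}) to polynomial $g$, in both schemes.

\emph{Scheme (S).} We use \cite[Theorem 2.13]{NRS} in the following form. Let $B$ be a one-sided fractional Brownian motion of index $\frac16$, and let $g_1,\dots,g_k\in C^\infty(\R)$. As $m\to\infty$, jointly in $i$ and jointly with $B$,
\[
\sum_{j<\lfloor m\,\cdot\rfloor}\Phi_{g_i}(B_{j/m},B_{(j+1)/m})\overset{\rm law}{\longrightarrow}\frac{\kappa_3}{12}\int_0^\cdot g_i''(B_v)\,dW'_v
\]
in the Skorohod space, where $W'$ is a Brownian motion independent of $B$.

Write $h=b/m$ with $m=2^{\lceil n/2\rceil}$, where $b=1$ for even $n$ and $b=\sqrt2$ for odd $n$. We treat the two parities separately. Fix an integer $a\geq1$, and take $B_v=b^{-1/6}(X_{b(v-a)}-X_{-ba})$. Then $X_{b(v-a)}=b^{1/6}(B_v-B_a)$, and
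\[
\Phi_g(X_{b(v-a)},X_{b(v'-a)})=\Phi_{g^*}(B_v,B_{v'}),\qquad g^*(x)=b^{1/6}g\big(b^{1/6}(x-B_a)\big).
\]
The coefficients of the polynomial $g^*$ are continuous functions of $B_a$, and $(g^*)''(B_v)=b^{1/2}g''(X_{b(v-a)})$.

Let $\mathcal E_n(u)$ be the right side of (\ref{collapse}) with $F=\Phi_g$ and $\pm J=\lfloor u/h\rfloor$. Apply the quoted theorem to monomials, and subtract the values at time $a$. We find that, on $[-ba,\infty)$ and jointly with $X$,
\[
\mathcal E_n\overset{\rm law}{\longrightarrow}\frac{\kappa_3}{12}\int_0^\cdot g''(X_u)\,dW_u,\qquad W_u=b^{1/2}(W'_{a+u/b}-W'_a).
\]
The integer $a$ is arbitrary, and the limit law does not depend on $b$. Finally, $\cR_n(g,s)=\mathcal E_n(Y_{t_{\lfloor2^ns\rfloor,n}})$, the process $Y$ is independent of $X$, and the limit is continuous. This proves (\ref{goal}) for (S).

\subsection{\underline{Step 8}: Scheme (D) at $H=\frac13$}

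Now $\delta^3=h$, and $g$ is a polynomial.

\emph{A projection.} Let $\mathbb P$ be the law of $X$. The flow $(\theta_z)$ preserves $\mathbb P$. It is ergodic, because the covariances of distant increments tend to $0$. The involution $(\omega,z)\mapsto(\theta_z\omega,-z)$ preserves $\mathbb Q=\mathbb P\otimes p_1(z)dz$. Let $\mathcal H\subset L^2(\mathbb Q)$ be the subspace of functions that are odd under this involution; we always take versions that are odd everywhere.

The space $\mathcal H$ contains $D(\omega,z)=\omega(z)^3$. It also contains the gradients $\nabla\chi(\omega,z)=\chi(\theta_z\omega)-\chi(\omega)$, for $\chi\in L^2(\mathbb P)$. Let $\Gamma$ be the projection of $D$ onto the orthogonal complement of the gradients in $\mathcal H$. By (\ref{sigma}), $\|\Gamma\|=\sigma$.

For $F\in\mathcal H$ we have $\langle F,\nabla\chi\rangle=-2\int\chi F\,d\mathbb Q$. Also, the symmetry $\omega\mapsto-\omega$ preserves $\mathbb P$ and the set of gradients, so $\Gamma$ is odd in $\omega$. These two facts give
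\begin{equation}\label{orth}
\int\Gamma(\omega,z)p_1(z)\,dz=0\quad\mathbb P\mbox{-a.s.},\qquad\int z\,\Gamma\,d\mathbb Q=0 .
\end{equation}

\emph{A martingale.} The path $\omega^n=\delta^{-1}X_{h\,\cdot}$ has law $\mathbb P$. Put
\[
\omega_k=\theta_{y_k/h}\omega^n,\qquad z_k=(y_{k+1}-y_k)/h,\qquad\Gamma_k=\Gamma(\omega_k,z_k).
\]
Then $\omega_{k+1}=\theta_{z_k}\omega_k$. So $(\omega_k,z_k)$ is a stationary Markov chain with marginal $\mathbb Q$, and its law does not depend on $n$. It is ergodic. Indeed, if $\chi\in L^2(\mathbb P)$ is harmonic for $(\omega_k)$, then $\|\nabla\chi\|^2=0$, so $\chi$ is invariant under the flow and hence constant.

Let $m^n_s=h\sum_{k<\lfloor2^ns\rfloor}\Gamma_k$. By (\ref{orth}), $(y_{\lfloor2^ns\rfloor},m^n_s)$ is a martingale for the filtration generated by $X$ and the walk. By the ergodic theorem and (\ref{orth}), its predictable bracket tends in probability to $s\,{\rm diag}(1,\sigma^2)$. The Lindeberg condition holds by stationarity. These properties persist when we condition on an event of $\sigma(X)$. The martingale central limit theorem thus gives $(X,Y,m^n)\to(X,Y,\sigma W)$ in law.

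Stochastic integrals converge in law, jointly with the data, when adapted integrands and $L^2$-bounded martingale integrators converge jointly in the Skorohod space \cite[Theorem 2.2]{KP}. Hence, jointly with $(X,Y)$,
\[
S_n:=h\sum_{k<\lfloor2^n\cdot\rfloor}g''(Z_{kh^2})\Gamma_k\overset{\rm law}{\longrightarrow}\sigma\int_0^\cdot g''(Z_s)\,dW_s .
\]
It remains to prove that $\sup_{s\leq T}|12\cR_n(g,s)-S_n(s)|\to0$ in probability. We may work on the event $\{\sup_{s\leq T}|Y_s|\leq A\}$.

\emph{The decomposition.} For $F\in\mathcal H$, let
\[
F_n(y,y')=hF\big(\theta_{y/h}\omega^n,(y'-y)/h\big).
\]
This kernel is antisymmetric and $\sigma(X)$-measurable, and $E\|F_n\|_n^2\leq2A\|F\|^2$. Note that $D_n(y,y')=(X_{y'}-X_y)^3$ and $\Gamma_n(y_k,y_{k+1})=h\Gamma(\omega_k,z_k)$. From here on, $\Gamma_n$ with the index $n$ always denotes this kernel.

Fix $\eta\in(0,1)$. Choose $\chi$ such that $\rho=D-\Gamma-\nabla\chi$ has norm at most $\eta$, and put $\chi_n(y)=h\chi(\theta_{y/h}\omega^n)$. Choose also a $\sigma(X)$-measurable random polynomial $\phi$ with $|\phi(y)-g''(X_y)|\leq\eta$ on $[-A,A]$. On that interval, $|\phi|\leq\Theta:=1+\sup_{|y|\leq A}|g''(X_y)|$. Let a bar denote the average of the values at $y$ and $y'$. Then
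\begin{equation}\label{dec}
12\Phi_g(X_y,X_{y'})=\bar\phi\,\Gamma_n(y,y')+\big[(\phi\chi_n)(y')-(\phi\chi_n)(y)\big]+F^{(n)}(y,y'),
\end{equation}
where $F^{(n)}$ is the antisymmetric kernel
\[
F^{(n)}=\big(12\Phi_g(X_y,X_{y'})-\bar\phi D_n\big)+\bar\phi\,\rho_n-\bar\chi_n\big(\phi(y')-\phi(y)\big).
\]
We evaluate (\ref{dec}) at $(y_k,y_{k+1})$, sum over $k$, and treat the three terms from right to left.

We have $12\Phi_g(a,b)=(b-a)^3g''(x)$ for some $x$ between $a$ and $b$. So, on $[-A,A]^2$, the first term of $F^{(n)}$ is at most $(\eta+C_X|X_{y'}-X_y|)|D_n|$, where $C_X$ is a finite random variable. The third term is at most $C_X|\bar\chi_n||y'-y|$. The kernels $(X_{y'}-X_y)^4$ and $\bar\chi_n|y'-y|$ have expected squared norms $O(\delta^2)$ and $O(h^2)$. Therefore
\[
\|F^{(n)}\|_n\leq\eta\|D_n\|_n+\Theta\|\rho_n\|_n+o_P(1).
\]
The term $F^{(n)}(y_0,y_1)$ tends to $0$ in probability. By Lemma \ref{LZ}, applied conditionally on $X$, the partial sums of $F^{(n)}$ tend to $0$ uniformly in probability as $n\to\infty$ and then $\eta\to0$.

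The bracket in (\ref{dec}) telescopes. Its partial sums are at most $2\Theta h\max_{k\leq2^nT}|\chi(\omega_k)|$. This tends to $0$ in probability, because the $\chi(\omega_k)$ are identically distributed and square integrable.

Finally, Taylor's formula gives
\[
(\bar\phi\,\Gamma_n)(y_k,y_{k+1})=\Big[g''(Z_{kh^2})+\big(\phi(y_k)-g''(Z_{kh^2})\big)+\tfrac12h\phi'(y_k)z_k+O(h^2z_k^2)\Big]\,h\Gamma(\omega_k,z_k),
\]
where the implied constant is $\sigma(X)$-measurable. The first term sums to $S_n$. The second, multiplied by $\1_{\{|y_k|\leq A\}}$, sums to a martingale whose $L^2$ norm is at most $\eta\sigma\sqrt T$. The fourth sums to $O_P(h)$. For the third, (\ref{orth}) and the ergodic theorem give
\[
\sup_{s\leq T}\Big|h^2\sum_{k<\lfloor2^ns\rfloor}z_k\Gamma(\omega_k,z_k)\Big|\to0\quad\mbox{in probability},
\]
while $h^2\sum_{k<2^nT}|z_k\Gamma(\omega_k,z_k)|$ is bounded in $L^1$. Approximating the continuous process $\phi'(Y)$ uniformly by step processes, we see that the weighted sums also tend to $0$. Letting $n\to\infty$ and then $\eta\to0$ proves (\ref{goal}).

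If $\sigma$ were $0$, then (\ref{goal}) would show that $V_n(x\mapsto x^2,t)$ converges in probability. This contradicts item 2 and Proposition \ref{classes}(d). Hence $\sigma>0$, and Theorem \ref{main} is proved.\qed

\end{document}
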